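\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\fFib}{\mathit{Fib}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
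\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of the fiber-full scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz and Ramkumar proved that the quotients of a coherent sheaf whose twists all have locally free higher direct images of prescribed ranks are parametrized by a locally closed subscheme of the Quot scheme, the fiber-full scheme. We give a short proof of their theorem from textbook results. Each twist defines a locally closed subscheme, whose local equations are the matrix entries of a minimal Grothendieck complex. These infinitely many subschemes can be intersected because a Noetherian family has only finitely many cohomology tables. The argument uses no local cohomology, Ext modules, relative duality or Fitting ideals. It also shows that, over a Noetherian base, finitely many twists cut out the fiber-full scheme.
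\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's Quot scheme \cite{Gro} classifies flat families of quotients of a coherent sheaf according to their Hilbert polynomial. A finer invariant of a sheaf $\GG$ on projective space is its \emph{cohomology table}, the array of the dimensions of all the groups $\HH^i(\GG(\nu))$. Cid-Ruiz and Ramkumar \cite{CR} constructed a fine moduli space for quotients with a given table and called it the \emph{fiber-full scheme}. The purpose of this note is to give a simpler proof that it exists.

A small example shows where the equations of such a space come from.

\begin{example}
Let $A=k[t]$ with $k$ a field, and let $0\to\OO(-2)\to\GG\to\OO\to0$ be the extension on $\PP^1_A$ with class $t^2\in A\cong\HH^1(\PP^1_A,\OO(-2))$. Its fiber is $\OO\oplus\OO(-2)$ at the origin and $\OO(-1)^2$ elsewhere. For $\nu\ne0$, the cohomology of $\GG(\nu)$ is free after every base change. For $\nu=0$, it is computed by the complex $A\xrightarrow{t^2}A$. So the locus on which all cohomology is locally free, with the ranks found at the origin, is $\Spec(A/(t^2))$. This is the zero scheme of the differential.
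\end{example}

All schemes in this note are locally Noetherian. Let $f:X\subset\PP^r_S\to S$ be a projective morphism, $\FF$ a coherent sheaf on $X$, and $\hh=(h_0,\dots,h_r)$ a tuple of functions $h_i:\ZZ\to\NN$. We indicate base change to an $S$-scheme $T$, or to the residue field $\kappa(t)$ of a point $t\in T$, by a subscript. Following \cite{CR}, set
\[
\fFib^{\hh}_{\FF/X/S}(T)=
\left\{\text{coherent quotients }\FF_T\twoheadrightarrow\GG\ \left|\
\begin{array}{l}
R^if_{T*}(\GG(\nu))\text{ is locally free and}\\
\dim_{\kappa(t)}\HH^i(X_t,\GG_t(\nu))=h_i(\nu)\\
\text{for all }0\le i\le r,\ \nu\in\ZZ,\ t\in T
\end{array}\right.\right\}
\]
and $P_\hh=\sum_{i=0}^r(-1)^ih_i$. The result we reprove is \cite[Theorem 5.4]{CR}.

\begin{headthm}[Cid-Ruiz--Ramkumar; Theorem \ref{thm_main}]\label{thmA}
If $P_\hh$ is a numerical polynomial, then $\fFib^{\hh}_{\FF/X/S}$ is represented by a locally closed subscheme $\Fib^{\hh}_{\FF/X/S}$ of $\Quot^{P_\hh}_{\FF/X/S}$. In particular, it is represented by a quasi-projective $S$-scheme.
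\end{headthm}

As in \cite{CR}, quasi-projectivity is inherited from the projectivity of the Quot scheme. When $S$ is not quasi-compact, both properties have to be understood locally on $S$ (see Remark \ref{rem_qp}).

For one twist $\nu$, the conditions above define a closed subscheme $Z_\nu$ of an open subset $U_\nu$ of the Quot scheme (Proposition \ref{prop_one}). The difficulty is that there are infinitely many twists. Our observation is that this difficulty is purely topological. An arbitrary intersection of closed subschemes is a closed subscheme, so it is enough to know that the \emph{set} $\bigcap_\nu U_\nu$ is open. That is a question about dimensions of vector spaces, and it is settled by the fact that only finitely many cohomology tables occur in a Noetherian family (Proposition \ref{prop_finite}). Together the two propositions give a slightly more precise statement.

\begin{headthm}[Theorem \ref{thm_main}]\label{thmB}
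The points of $\Quot^{P_\hh}_{\FF/X/S}$ whose cohomology table is at most $\hh$ in every entry form an open subset, and $\Fib^{\hh}_{\FF/X/S}$ is a closed subscheme of it. If $S$ is Noetherian, there is an integer $N$ such that the conditions with $|\nu|\le N$ already define $\Fib^{\hh}_{\FF/X/S}$ as a subscheme of $\Quot^{P_\hh}_{\FF/X/S}$.
\end{headthm}

The proof is related to earlier work as follows.
\begin{itemize}
\item[--] The proof in \cite{CR} establishes five successive representability theorems: for graded modules, complexes, Ext modules, local cohomology modules and direct images. It draws on \cite{CCS,Cid} for the openness of a flat locus, base change for Ext and local cohomology, and a relative local duality. The variant for homogeneous ideals in \cite{CR2} rests on the same results. We neither use nor recover the intermediate theorems on modules. We do share with \cite{CR} the idea of reaching very negative twists through the cokernels of a dualized resolution. There these cokernels define the scheme structure, so duality must be controlled under arbitrary base change. Here they only count dimensions, and duality amounts to transposing a matrix over a field.

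\item[--] Stratifying one twist at a time with the Grothendieck complex is the approach of Martin-Deschamps and Perrin \cite[Chapitre VI]{MDP}. The introduction of \cite{CR} identifies the resulting infinite intersection as the obstacle to this approach, and we show that the obstacle can be removed. Fumasoli \cite{Fum} studied loci defined by lower bounds on cohomology, with their reduced structure.

\item[--] The finiteness of the set of cohomology tables is a known phenomenon. Brodmann, Jahangiri and Linh \cite{BJL} proved general results of this kind. Erman, Sam and Snowden \cite{ESS} proved it for families over a field, using Ext sheaves. We include a direct proof over any Noetherian base.
\end{itemize}
Thus the two propositions are essentially known. Our contribution is to show that they imply Theorem \ref{thmA}, scheme structure included. We prove both in full.

\medskip
\noindent\textbf{Organization.} Section \ref{sec_one} treats a single twist and Section \ref{sec_all} treats all twists together. Section \ref{sec_fib} applies the outcome to the universal quotient.

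\section{Flattening stratification for a single twist}\label{sec_one}

In this section, we find equations for the locus where the higher direct images of one sheaf are locally free of given ranks. The following setup is also used in Section \ref{sec_all}.

\begin{setup}\label{setup}
Let $Q$ be a locally Noetherian scheme and $\GG$ a coherent sheaf on $\PP^r_Q$ that is flat over $Q$. For a morphism $g:T\to Q$, let $\pi_T:\PP^r_T\to T$ be the projection. For $t\in T$, write $h^i(\GG_t)=\dim_{\kappa(t)}\HH^i(\PP^r_{\kappa(t)},\GG_t)$. Cohomology commutes with field extension, so $h^i(\GG_t)=h^i(\GG_{g(t)})$.
\end{setup}

We need one classical fact.
\begin{enumerate}
\item[(F1)] \emph{The Grothendieck complex} \cite[\S5]{MumAV}. If $Q=\Spec(A)$, there is a bounded complex $K^\bullet:0\to K^0\xrightarrow{d^0}K^1\xrightarrow{d^1}\cdots$ of finitely generated projective $A$-modules such that $\HH^i(\PP^r_B,\GG_B)\cong\HH^i(K^\bullet\otimes_AB)$ for every $i$ and every $A$-algebra $B$.
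\end{enumerate}

Making this complex minimal at a point is a standard device. With it, one can imitate Mumford's flattening of a coherent sheaf on the base \cite[Lecture 8]{MumCurves}.

\begin{proposition}\label{prop_one}
Let $e_0,\dots,e_r\in\NN$. The set $U=\{q\in Q\mid h^i(\GG_q)\le e_i\text{ for }0\le i\le r\}$ is open. There is a closed subscheme $Z\subset U$ such that a morphism $T\to Q$ factors through $Z$ if and only if
\begin{equation}\label{cond}
R^i\pi_{T*}(\GG_T)\text{ is locally free and }h^i(\GG_t)=e_i\qquad\text{for all }0\le i\le r,\ t\in T.
\end{equation}
\end{proposition}

\begin{proof}
Fix $q\in Q$. Choose an affine neighborhood $V=\Spec(A)$ of $q$ and a complex $K^\bullet$ as in (F1) whose terms are free. If a matrix entry of some differential is nonzero at $q$, shrink $V$ to make it a unit. A change of bases then splits off a summand $A\xrightarrow{1}A$ of $K^\bullet$, which can be discarded without affecting (F1). After finitely many such steps all differentials vanish at $q$, so
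\[
\rank K^i=h^i(\GG_q)\qquad\text{for all }i.
\]
In particular, $K^i=0$ for $i>r$, and $h^i(\GG_u)\le h^i(\GG_q)$ for all $u\in V$. Hence $V\subset U$ whenever $q\in U$, and $U$ is open.

Condition \eqref{cond} is local on $T$ and forces $T$ to map into $U$. It therefore suffices to construct $Z\cap V$ for each $V$ as above with $q\in U$: by their universal property, these closed subschemes agree on overlaps and glue. If $\rank K^i<e_i$ for some $i$, no nonempty $V$-scheme satisfies \eqref{cond}, and we take $Z\cap V=\emptyset$. Otherwise $K^i=A^{e_i}$ for $0\le i\le r$, and we define $Z\cap V$ by the entries of all the differentials. We must check that $T=\Spec(B)\to V$ satisfies \eqref{cond} if and only if $d^i\otimes B=0$ for all $i$.

If the differentials vanish over $B$, then \eqref{cond} is immediate from (F1). Conversely, assume \eqref{cond}. The equalities $h^i(\GG_t)=\rank K^i$ show that all differentials vanish over $\kappa(t)$, for every $t\in T$. Suppose that $d^i\otimes B=0$, as is the case for $i=r$. Then
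\[
\HH^i(K^\bullet\otimes B)=\Coker(d^{i-1}\otimes B).
\]
This module is locally free by assumption, and its fiber at $t$ is $\Coker(d^{i-1}\otimes\kappa(t))=\kappa(t)^{e_i}$. So $B^{e_i}\to\Coker(d^{i-1}\otimes B)$ is a surjection of locally free modules of equal rank, hence an isomorphism. Thus $d^{i-1}\otimes B=0$, and we conclude by descending induction.
\end{proof}

\begin{remark}
Let $g:T\to Q$ be such that all $R^i\pi_{T*}(\GG_T)$ are locally free, and let $t\in T$. Take $K^\bullet$ minimal at $g(t)$. The same induction over the local ring $\OO_{T,t}$ shows that the differentials vanish there. So $R^i\pi_{T*}(\GG_T)$ has rank $h^i(\GG_t)$ at $t$, and in \eqref{cond} one may equally well prescribe the ranks of the direct images.
\end{remark}

\section{Flattening stratification for all twists}\label{sec_all}

In this section, we intersect the strata of all the sheaves $\GG(\nu)$. The \emph{table} of a point $q\in Q$ is the function $(i,\nu)\mapsto h^i(\GG_q(\nu))$.

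\subsection{Finiteness of cohomology tables}
We use three more classical facts. Let $A$ be a Noetherian ring and $R=A[x_0,\dots,x_r]$.
\begin{enumerate}
\item[(F2)] \emph{Serre's theorems} \cite[II.5.17, III.5.2]{Har}. If $\cN$ is coherent on $\PP^r_A$ and $\nu\gg0$, then $\cN(\nu)$ is generated by finitely many global sections and has no higher cohomology.
\item[(F3)] \emph{Cohomology of line bundles} \cite[III.5.1]{Har}. On $\PP^r_k$, with $k$ a field and $r\ge1$, a line bundle $\OO(n)$ with $n<0$ has no cohomology outside degree $r$. Multiplication gives a perfect pairing $\HH^r(\OO(n))\times k[x_0,\dots,x_r]_{-n-r-1}\to\HH^r(\OO(-r-1))\cong k$.
\item[(F4)] \emph{Generic freeness} \cite[Theorem 14.4]{Eis}. If $A$ is a domain and $C$ is a finitely generated $R$-module, then $C[1/c]$ is free over $A[1/c]$ for some $0\ne c\in A$.
\end{enumerate}

As in the usual proof of Serre duality on $\PP^r$ \cite[III.7.1]{Har}, we resolve $\GG$ by sums of negative line bundles.

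\begin{proposition}\label{prop_finite}
If $Q$ is Noetherian, then its points have only finitely many distinct tables.
\end{proposition}

\begin{proof}
By Noetherian induction, it suffices to show that every nonempty reduced closed subscheme of $Q$ has a nonempty open subset on which the table is constant. So we may assume that $Q=\Spec(A)$ with $A$ a domain, and we need only find one such open subset. If $r=0$, then $\GG$ is a vector bundle on $Q$ and the table is constant. Let $r\ge1$, and choose $m$ by (F2) so that $\GG(\nu)$ has no higher cohomology for $\nu\ge m$.

\emph{Step 1: the twists $\nu\ge m$.} The Grothendieck complex $K^\bullet$ of $\GG(\nu)$ is a bounded complex of projective modules that is exact in positive degrees. It is therefore the direct sum of the projective module $\HH^0(K^\bullet)$ and a split exact complex. Hence $h^i(\GG_q(\nu))$ does not depend on $q$.

\emph{Step 2: reduction to top cohomology for $\nu<m$.} Starting from $\cN_0=\GG$, use (F2) to choose exact sequences
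\[
0\to\cN_{j+1}\to\EE_j\to\cN_j\to0,\qquad\EE_j=\OO(-a_j)^{b_j},\quad a_j\ge m,\qquad 0\le j\le r+1.
\]
By induction each $\cN_j$ is flat over $A$, so these sequences remain exact on every fiber. Let $\nu<m$. By (F3), $\EE_{j,q}(\nu)$ has cohomology only in degree $r$. For $0\le i<r$ and $j=r-1-i$, the long exact sequences therefore give
\begin{align*}
h^i(\GG_q(\nu))&=h^{r-1}(\cN_{j,q}(\nu))\\
&=h^r(\cN_{j+1,q}(\nu))-h^r(\EE_{j,q}(\nu))+h^r(\cN_{j,q}(\nu)).
\end{align*}
The number $h^r(\EE_{j,q}(\nu))$ does not depend on $q$. It remains to find a nonempty open set on which $h^r(\cN_{j,q}(\nu))$ is independent of $q$ for all $0\le j\le r$ and all $\nu<m$.

\emph{Step 3: top cohomology.} In the presentation $\EE_{j+1}\to\EE_j\to\cN_j\to0$, the first map is a matrix of forms in $R$. Its transpose is a map of graded modules $L_j\to L_{j+1}$, where $L_j=R(a_j)^{b_j}$. Let $C_j$ be the cokernel of this transpose. Restrict the presentation to the fiber over $q$, twist by $\nu<m$, apply the right exact functor $\HH^r$, and take dual vector spaces. By (F3), with $n=-\nu-r-1$, we obtain an exact sequence
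\[
0\to\HH^r(\cN_{j,q}(\nu))^\vee\to[L_j]_n\otimes_A\kappa(q)\to[L_{j+1}]_n\otimes_A\kappa(q)\to[C_j]_n\otimes_A\kappa(q)\to0.
\]
By (F4), after inverting one nonzero element of $A$ we may assume that $C_0,\dots,C_r$ are free over $A$. Every graded piece $[C_j]_n$ is then a finitely generated projective module over the domain $A$, so it has constant rank. The dimensions of the last three terms of the sequence are now independent of $q$, and hence so is that of the first.
\end{proof}

\subsection{Intersecting the strata}
The next theorem contains \cite[Theorem 3.3]{CR}.

\begin{theorem}\label{thm_all}
Assume Setup \ref{setup}, and let $h_0,\dots,h_r:\ZZ\to\NN$ be functions.
\begin{enumerate}
\item[(i)] The set $U=\{q\in Q\mid h^i(\GG_q(\nu))\le h_i(\nu)\text{ for all }i,\nu\}$ is open.
\item[(ii)] There is a closed subscheme $Z\subset U$ such that $T\to Q$ factors through $Z$ if and only if $R^i\pi_{T*}(\GG_T(\nu))$ is locally free and $h^i(\GG_t(\nu))=h_i(\nu)$ for all $0\le i\le r$, $\nu\in\ZZ$ and $t\in T$.
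\item[(iii)] If $Q$ is Noetherian, there is an $N$ such that, for every $T\to Q$, the conditions in (ii) with $|\nu|\le N$ imply all the others.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_\nu\subset U_\nu$ be given by Proposition \ref{prop_one} for the sheaf $\GG(\nu)$ and the integers $e_i=h_i(\nu)$. Then $U=\bigcap_\nu U_\nu$.

(i) We may assume that $Q$ is Noetherian. Whether a point lies in $U_\nu$ depends only on its table. By Proposition \ref{prop_finite}, there are thus only finitely many distinct sets $U_\nu$, and their intersection is open.

(ii) Let $\II_\nu\subset\OO_U$ be the ideal of $Z_\nu\cap U$, and let $Z\subset U$ be defined by $\sum_\nu\II_\nu$. A morphism factors through $Z$ exactly when it factors through every $Z_\nu$.

(iii) For large $N$ we have $U=\bigcap_{|\nu|\le N}U_\nu$ by the proof of (i), and $\sum_\nu\II_\nu=\sum_{|\nu|\le N}\II_\nu$ because $U$ is Noetherian.
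\end{proof}

\section{Construction of the fiber-full scheme}\label{sec_fib}

In this section, we deduce Theorems \ref{thmA} and \ref{thmB}.

\begin{setup}\label{setup_fib}
Take $S$, $X$, $\FF$ and $\hh$ as in the introduction, with $P_\hh$ a numerical polynomial. We regard sheaves on $X_T$ as sheaves on $\PP^r_T$. This is compatible with twisting, base change and higher direct images.
\end{setup}

The last input is the existence of the Quot scheme.
\begin{enumerate}
\item[(F5)] \emph{The Quot scheme} \cite{Gro,Nit}. The coherent quotients of $\FF_T$ that are flat over $T$, with Hilbert polynomial $P_\hh$ on every fiber, form a functor represented by an $S$-scheme $Q=\Quot^{P_\hh}_{\FF/X/S}$. It is projective over every Noetherian open subscheme of $S$.
\end{enumerate}
(The references treat Noetherian $S$, and the general case follows by gluing.)

\begin{theorem}\label{thm_main}
Under Setup \ref{setup_fib}, $\fFib^{\hh}_{\FF/X/S}$ is a subfunctor of the Quot functor. It is represented by a closed subscheme $\Fib^{\hh}_{\FF/X/S}$ of the open subset of $Q$ where the table is at most $\hh$. In particular, $\Fib^{\hh}_{\FF/X/S}$ is locally closed in $Q$ and quasi-projective over $S$. If $S$ is Noetherian, it is defined in $Q$ by the conditions on finitely many twists.
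\end{theorem}

\begin{proof}
Let $\FF_T\twoheadrightarrow\GG$ belong to $\fFib^{\hh}_{\FF/X/S}(T)$. Over an affine open $\Spec(B)\subset T$, the sheaf $\GG$ is associated to the graded module $M=\bigoplus_\nu\HH^0(\PP^r_B,\GG(\nu))$ \cite[II.5.15]{Har}, which is flat over $B$ by hypothesis. The sections of $\GG$ on the chart $x_l\ne0$ form the degree zero summand of $M[1/x_l]$, so they are flat over $B$ too. Thus $\GG$ is flat over $T$. Moreover $\chi(\GG_t(\nu))=P_\hh(\nu)$ for all $t$ and $\nu$. Hence
\[
\fFib^{\hh}_{\FF/X/S}(T)\subset\Hom_S(T,Q).
\]
Apply Theorem \ref{thm_all} to the universal quotient on $\PP^r_Q$, and let $Z\subset U\subset Q$ be the result. By part (ii), the subset above is exactly $\Hom_S(T,Z)$. It is therefore stable under pullback, and $\Fib^{\hh}_{\FF/X/S}:=Z$ represents it. A locally closed subscheme of $Q$ is quasi-projective by (F5). If $S$ is Noetherian then so is $Q$, and the last assertion is part (iii).
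\end{proof}

We close by justifying the convention on quasi-projectivity. This plays no role in the proofs.

\begin{remark}\label{rem_qp}
Whenever $Q$ has an $S$-ample line bundle, for instance when $S$ is Noetherian, its restriction to $\Fib^{\hh}_{\FF/X/S}$ is $S$-ample. Over a base that is not quasi-compact, neither scheme need have one.

Indeed, let $S$ be the complex affine line with infinitely many origins $0_1,0_2,\dots$ and coordinate $t$. Let $\xi_n$ be the class of an extension $0\to\OO(-n)\to\OO^2\to\OO(n)\to0$ on $\PP^1$. Over the $n$-th copy of the line, take the extension with class $t\xi_n$. These bundles are trivial over $t\ne0$, so they glue to a bundle $\FF$ on $X=\PP^1_S$. For the constant functions $\hh=(1,0)$ we have $\Fib^{\hh}_{\FF/X/S}=Q=\PP(\FF)$, and the fiber over $0_n$ is the Hirzebruch surface $\mathbb{F}_{2n}$. A line bundle on $Q$ has the same self-intersection on every fiber. An ample line bundle on $\mathbb{F}_{2n}$ has self-intersection at least $2n+2$, by \cite[V.2.18]{Har}. So no line bundle on $Q$ is ample on all fibers.
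\end{remark}

\end{document}
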